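\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\Q{{\mathbb Q}}
\def\Sb{{\overline S}}
\def\B{{\mathcal B}}

\title[Vanishing ideals by moving the hole]{Vanishing ideals of lattice diagram determinants by moving the hole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\mu/ij$ be the Ferrers diagram of a partition $\mu$ of $n+1$ with the cell $(i,j)$ deleted, and let $I^0_{\mu/ij}$ be the ideal of polynomials in $x_1,\ldots,x_n$ which, acting by differentiation, kill its lattice diagram determinant. Aval and N.~Bergeron gave a list of generators for this ideal. We show that their list is correct exactly when $(i+1,j+1)\notin\mu$, and that changing one exponent makes it correct for every cell. The proof is a short, self-contained induction that uses no bases and no dimension counts. It proves Tanisaki's description of $I^0_\mu$, in its dual form, at the same time.
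\end{abstract}

\maketitle

\section{Introduction}

By a {\sl cell} we mean a pair $(p,q)$ of non-negative integers, drawn in row $p$ and column $q$, with row $0$ at the bottom. A set $L=\{(p_1,q_1),\ldots,(p_n,q_n)\}$ of $n$ cells is called a {\sl lattice diagram}. Its determinant, in the variables $X_n=\{x_1,\ldots,x_n\}$ and $Y_n=\{y_1,\ldots,y_n\}$, is
$$
\Delta_L=\det\left\|\frac{x_a^{p_b}\,y_a^{q_b}}{p_b!\,q_b!}\right\|_{a,b=1}^n .
$$
The order of the cells affects only the sign, which will not matter. A partition $\mu=(\mu_1\ge\mu_2\ge\cdots)$ is identified with its Ferrers diagram $\{(p,q):q<\mu_{p+1}\}$. Deleting a cell $(i,j)$, the {\sl hole}, leaves the diagram $\mu/ij$.

The partial derivatives of $\Delta_L$ of all orders span a space $M_L$, and the elements of $M_L$ not involving $Y_n$ form its {\sl $Y$-free component} $M_L^0$. Put $R_n=\Q[X_n]$, and for $P\in R_n$ write $P(\partial)=P(\partial_{x_1},\ldots,\partial_{x_n})$. Our subject is the {\sl vanishing ideal}
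$$
I_L^0=\{P\in R_n:\ P(\partial)\,M_L^0=0\}.
$$

When $L$ is a partition, $I^0_L$ is the ideal introduced by Tanisaki \cite{Tani}; see \cite{BG,CP,GP}. The spaces $M_{\mu/ij}$ come from the recursive approach to the $n!$ conjecture proposed in \cite{BBGHT}, and a basis of $M^0_{\mu/ij}$ was found in \cite{ABB}. The main result of Aval and N.~Bergeron \cite[Theorem~5.1]{AB} is a list of generators for $I^0_{\mu/ij}$. (We refer throughout to the arXiv version of \cite{AB}, the only one we have consulted.)

That list needs a correction. For $\mu=(2,2)$ and $(i,j)=(0,0)$ it contains
$$
P=(x_1+x_2+x_3)(x_1+x_2).
$$
But the coefficient of $y_2y_3$ in $\Delta_{\mu/00}=\det\|\,x_a,\ y_a,\ x_ay_a\,\|_{a=1}^3$ is $x_1(x_3-x_2)$, and $P(\partial)$ sends this coefficient to $-1$. Hence $P\notin I^0_{\mu/00}$. The remedy is to raise the factor $x_1+\cdots+x_n$, in one family of generators, to a suitable power. Theorem~\ref{main} below is the corrected statement, for all $\mu$ and all $(i,j)\in\mu$. By Proposition~\ref{sharp} the new exponents cannot be lowered, and our list is identical to that of \cite{AB} whenever the latter is correct. We know of no earlier correction, and of no other proof.

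The argument of \cite{AB} compares two dimensions. It relies on Tanisaki's description of $I^0_\mu$, on rules for applying $e_r$ and $h_r$ to arbitrary lattice diagram determinants, on a reduction algorithm starting from a basis of $R_n$, and on the independent family of \cite{ABB}, which is indexed by standard tableaux. We assume none of these. Moving the hole to a corner shows that $I^0_{\mu/ij}\subseteq I^0_\nu$ for a partition $\nu$ of $n$, and this inclusion replaces the dimension count. The hole $(0,0)$, in turn, determines $I^0_\mu$. We can therefore run an induction of the form
$$
\text{partitions of }n\ \Longrightarrow\ \text{diagrams }\mu/ij\text{ with }n\text{ cells}\ \Longrightarrow\ \text{partitions of }n+1 .
$$

Several ingredients are borrowed, although we prove all that we use. The rule for moving the hole, and the close relation between $\mu$ and $\mu/00$, are due to F.~Bergeron, N.~Bergeron, Garsia, Haiman and Tesler \cite[Propositions~I.2, I.3 and~I.5]{BBGHT}. Descending induction along the column of the hole appears in \cite{AB,ABB}, and it parallels the filtration by powers of the last variable used by Garsia and Procesi \cite{GP}. Our contribution is the corrected statement and the way these ingredients close up into a single induction on ideals.

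Sections~2 and~3 contain the elementary facts we need about determinants and symmetric operators. In Section~4 we state the description of $I^0_\mu$ and check one inclusion. Section~5 treats $I^0_{\mu/ij}$ and carries out the induction.

\section{Some preliminary results}

As observed in \cite[Section~2]{AB}, we have
\begin{equation}\label{ann}
I^0_L=\{P\in R_n:\ P(\partial)\Delta_L=0\}.
\end{equation}
Indeed, an operator that kills $\Delta_L$ kills all of its derivatives. Conversely, $\Delta_L$ is homogeneous in $Y_n$, so the coefficient in $\Delta_L$ of any monomial in $Y_n$ is a scalar multiple of a derivative of $\Delta_L$. It thus lies in $M^0_L$ and is killed by $I^0_L$.

For a partition $\mu$, let $c_0\ge c_1\ge\cdots$ be the heights of its columns, with $c_q=0$ for $q\ge\mu_1$. Thus $(p,q)\in\mu$ if and only if $p<c_q$. For $k\ge0$ we set
$$
d_k=d_k(\mu)=c_0+\cdots+c_{k-1}-k .
$$
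In the notation of \cite{AB}, $c_k=\mu'_{k+1}$ and $d_k=\delta_k(\mu)-k$.

We shall expand $\Delta_\mu$ in two ways. First, let $\mu$ be a partition of $n$, and group its cells by columns. Laplace expansion shows that the non-zero coefficients of the monomials in $Y_n$ are, up to scalars, the {\sl Garnir polynomials}
\begin{equation}\label{garnir}
G=\prod_{q<\mu_1}V(C_q),\qquad X_n=C_0\sqcup\cdots\sqcup C_{\mu_1-1},\quad |C_q|=c_q,
\end{equation}
where $V(C)$ is the Vandermonde determinant in the variables $C$. So $P\in I^0_\mu$ if and only if $P(\partial)G=0$ for all such $G$. Second, if $\mu$ is a partition of $n+1$, expansion along the last row gives
\begin{equation}\label{lastrow}
\Delta_\mu=\sum_{(i,j)\in\mu}\pm\,\frac{x_{n+1}^i\,y_{n+1}^j}{i!\,j!}\,\Delta_{\mu/ij}.
\end{equation}

\section{Symmetric operators}

The homogeneous and elementary symmetric polynomials in a set $S$ of variables are defined by
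$$
\sum_{r\ge0}h_r(S)\,t^r=\prod_{x\in S}\frac1{1-tx},\qquad
\sum_{r\ge0}e_r(S)\,t^r=\prod_{x\in S}(1+tx).
$$
We write $h_r(\partial S)$ for the operator attached to $h_r(S)$. If $S\subseteq C$, the first product equals $\prod_{x\in C}(1-tx)^{-1}\prod_{x\in C\setminus S}(1-tx)$. Comparing coefficients gives, as in \cite[Lemma~4.2]{AB},
\begin{equation}\label{htoe}
h_r(S)\equiv(-1)^re_r(C\setminus S)\quad\bmod\ \big\langle h_s(C):s>0\big\rangle .
\end{equation}

Let $\mu$ be a partition of $n+1$, and abbreviate $h_1(X_n)$ to $h_1$. For a cell $(i,j)\notin\mu$ we agree that $\Delta_{\mu/ij}=0$ and $I^0_{\mu/ij}=R_n$. The next lemma expresses the facts we take from \cite{BBGHT} in terms of ideals.

\begin{lem}\label{move}
For all $i,j\ge0$ and $P\in R_n$:
\begin{itemize}
\item[(a)] $h_1P\in I^0_{\mu/ij}$ if and only if $P\in I^0_{\mu/i+1,j}$;
\item[(b)] $I^0_{\mu/ij}\subseteq I^0_{\mu/i'j'}$ whenever $i'\ge i$ and $j'\ge j$;
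\item[(c)] $I^0_{\mu/00}=I^0_\mu\cap R_n$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(i,j)\in\mu$. The derivation $\partial_{x_1}+\cdots+\partial_{x_n}$ acts on the determinant $\Delta_{\mu/ij}$ one matrix column at a time. It replaces the column indexed by $(p,q)$ with the column indexed by $(p-1,q)$, or with zero if $p=0$. For $p>0$ this produces two equal columns, unless $(p-1,q)$ is the hole. The same reasoning applies in the variables $Y_n$. Hence
$$
\sum_{a=1}^n\partial_{x_a}\Delta_{\mu/ij}=\pm\Delta_{\mu/i+1,j},\qquad
\sum_{a=1}^n\partial_{y_a}\Delta_{\mu/ij}=\pm\Delta_{\mu/i,j+1},
$$
and these identities are trivial for $(i,j)\notin\mu$. In view of \eqref{ann}, the first gives (a), and the two together give (b). By \eqref{lastrow}, $I^0_\mu\cap R_n$ is the intersection of all the $I^0_{\mu/ij}$, so (c) follows from (b).
\end{proof}

\section{The ideal $I^0_\mu$}

In this section $\mu$ is a partition of $n\ge1$. Consider the ideal of $R_n$
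$$
T_\mu=\big\langle h_r(S):\ S\subseteq X_n,\ |S|=k\ge1,\ r>d_k\big\rangle .
$$
Since $d_n=0$, it contains $h_r(X_n)$ for all $r>0$.

\begin{prop}\label{tani}
We have $I^0_\mu=T_\mu$.
\end{prop}

This is the theorem of \cite{BG,Tani}, in the dual form given in \cite[Proposition~4.1]{AB}. Here we check one inclusion by a standard degree count. The other will be proved together with Theorem~\ref{main}.

\begin{lem}\label{easy}
We have $T_\mu\subseteq I^0_\mu$.
\end{lem}

\begin{proof}
Take $G$ as in \eqref{garnir}, let $|S|=k$, and put $S_q=S\cap C_q$. Then
\begin{equation}\label{split}
h_r(\partial S)\,G=\sum_{r_0+r_1+\cdots=r}\ \prod_{q<\mu_1}h_{r_q}(\partial S_q)\,V(C_q).
\end{equation}
For $s>0$, the polynomial $h_s(\partial C_q)V(C_q)$ is alternating in $C_q$ and of lower degree than $V(C_q)$, so it is zero. By \eqref{htoe}, $h_{r_q}(S_q)$ therefore acts on $V(C_q)$ as $\pm e_{r_q}(C_q\setminus S_q)$ does. A non-zero term of \eqref{split} must thus have $r_q\le c_q-|S_q|$ for all $q$. It must also have $r_q=0$ when $S_q$ is empty. At most $k$ of the $S_q$ are non-empty, so such a term exists only if
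$$
r\le\sum_{q:\,S_q\ne\emptyset}\big(c_q-|S_q|\big)\le c_0+\cdots+c_{k-1}-k=d_k .
$$
Hence every generator of $T_\mu$ kills $G$.
\end{proof}

\section{The ideal $I^0_{\mu/ij}$}

Now let $\mu$ be a partition of $n+1$, with $n\ge1$. The numbers $c_k$ and $d_k$ refer to $\mu$, and $T_\mu$ is an ideal of $R_{n+1}$. The letter $S$ always denotes a subset of $X_n$, and $\Sb=X_n\setminus S$. Given $(i,j)\in\mu$, let $\ell=c_j-i-1$ count the cells of $\mu$ above it. Writing $a_+=\max(a,0)$, we define two ideals of $R_n$:
\begin{align*}
J^0_\mu&=\big\langle h_r(S):\ |S|=k\ge1,\ r>d_k\big\rangle,\\
K_{ij}&=J^0_\mu+\big\langle h_1^{\ell+1}\big\rangle
+\big\langle h_1^{(c_k-i)_+}\,e_{d_k}(\Sb):\ |S|=k,\ j<k<\mu_1\big\rangle .
\end{align*}

\begin{thm}\label{main}
For every partition $\mu$ of $n+1$ and every cell $(i,j)\in\mu$,
$$
I^0_{\mu/ij}=K_{ij}.
$$
\end{thm}

We begin with the inclusion $K_{ij}\subseteq I^0_{\mu/ij}$. It comes from the following lemma, which will serve again in the induction.

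\begin{lem}\label{up}
We have $K_{00}\subseteq T_\mu$.
\end{lem}

\begin{proof}
The generators of $J^0_\mu$ are among those of $T_\mu$. The other generators of $K_{00}$ are the $h_1^{c_k}e_{d_k}(\Sb)$ with $|S|=k$ and $0\le k<\mu_1$, the case $k=0$ being $h_1^{\ell+1}$.

Put $z=x_{n+1}$ and $S'=S\cup\{z\}$, and compute modulo $T_\mu$. This ideal contains $h_s(X_{n+1})$ for all $s>0$. Hence $h_1\equiv-z$, and $e_{d_k}(\Sb)\equiv\pm h_{d_k}(S')$ by \eqref{htoe}. For $r\ge d_k$ we also have
$$
z\,h_r(S')=h_{r+1}(S')-h_{r+1}(S)\equiv h_{r+1}(S').
$$
It follows that
$$
h_1^{c_k}e_{d_k}(\Sb)\equiv\pm z^{c_k}h_{d_k}(S')\equiv\pm h_{d_k+c_k}(S').
$$
The last polynomial lies in $T_\mu$, because $|S'|=k+1$ and $d_k+c_k=d_{k+1}+1$.
\end{proof}

Lemmas~\ref{up}, \ref{easy} and~\ref{move}(c) give $K_{00}\subseteq I^0_{\mu/00}$. If $P$ is a generator of the first or third summand of $K_{ij}$, then $h_1^iP\in K_{00}$, so $P\in I^0_{\mu/i0}\subseteq I^0_{\mu/ij}$ by Lemma~\ref{move}(a) and (b). Also $h_1^{\ell+1}\in I^0_{\mu/ij}$ by Lemma~\ref{move}(a), since $(i+\ell+1,j)\notin\mu$. Thus
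\begin{equation}\label{first}
K_{ij}\subseteq I^0_{\mu/ij}.
\end{equation}

For the reverse inclusion, move the hole to the right end of its row, and then to the top of that column. It arrives at the cell $(\alpha,\beta)$, where $\beta=\mu_{i+1}-1$ and $\alpha=c_\beta-1$. This is a corner of $\mu$, as $c_{\beta+1}\le i\le\alpha$. So $\nu=\mu/\alpha\beta$ is a partition of $n$, and Lemma~\ref{move}(b) gives
\begin{equation}\label{corner}
I^0_{\mu/ij}\subseteq I^0_\nu .
\end{equation}
The next lemma corresponds to the case $\zeta=0$ of \cite[Lemma~5.3]{AB}.

\begin{lem}\label{down}
We have $T_\nu\subseteq K_{ij}+\langle h_1\rangle$.
\end{lem}

\begin{proof}
The number $d_k(\nu)$ equals $d_k$ for $k\le\beta$, and $d_k-1$ for $k>\beta$. So $T_\nu$ is generated by $J^0_\mu$ and the $h_{d_k}(S)$ with $|S|=k>\beta$. Since $d_n\le1$, the ideal $J^0_\mu+\langle h_1\rangle$ contains $h_s(X_n)$ for all $s>0$. By \eqref{htoe}, it is then enough to show that $e_{d_k}(\Sb)\in K_{ij}$ when $|S|=k>\beta$. If $k<\mu_1$, this polynomial is one of the generators of $K_{ij}$, because $k>j$ and $c_k\le i$. If $k\ge\mu_1$, it is zero, because $d_k=n+1-k>|\Sb|$.
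\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Proposition~\ref{tani}]
The proposition holds for the partition of $1$, where both ideals are $\langle x_1\rangle$. Assume it for all partitions of $n$, and let $\mu$ be a partition of $n+1$. We prove first the theorem and then the proposition for $\mu$.

Fix $j<\mu_1$, and use descending induction on $i$, starting just above the column at $i=c_j$. There $\ell+1=0$, so the formula defining $K_{ij}$ gives $R_n$, which is $I^0_{\mu/ij}$ by convention. Now let $i<c_j$ and $P\in I^0_{\mu/ij}$. By \eqref{corner}, $P$ lies in $I^0_\nu=T_\nu$. By Lemma~\ref{down} we may write
$$
P=A+h_1B,\qquad A\in K_{ij},\quad B\in R_n .
$$
Then $h_1B\in I^0_{\mu/ij}$ by \eqref{first}, so Lemma~\ref{move}(a) gives $B\in I^0_{\mu/i+1,j}=K_{i+1,j}$. In passing from the generators of $K_{i+1,j}$ to those of $K_{ij}$, each exponent of $h_1$ grows by at most one. Hence $h_1B\in K_{ij}$, and $P\in K_{ij}$. Together with \eqref{first}, this proves the theorem for $\mu$.

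Next let $P\in I^0_\mu$. Modulo the element $x_{n+1}+h_1$ of $T_\mu\subseteq I^0_\mu$, it is congruent to some $P'\in R_n$. By Lemma~\ref{move}(c), the theorem for $\mu$, and Lemma~\ref{up},
$$
P'\in I^0_\mu\cap R_n=I^0_{\mu/00}=K_{00}\subseteq T_\mu .
$$
So $P\in T_\mu$. With Lemma~\ref{easy}, this proves the proposition for $\mu$ and completes the induction.
\end{proof}

It remains to compare Theorem~\ref{main} with \cite[Theorem~5.1]{AB}. The formula there has the same first two summands as $K_{ij}$. Its third summand is
$$
\big\langle h_1e_{d_k}(\Sb):\ |S|=k,\ j<k\le\beta\big\rangle
+\big\langle e_{d_k}(\Sb):\ |S|=k,\ \beta<k<\mu_1\big\rangle .
$$
Since $k\le\beta$ is equivalent to $c_k>i$, this amounts to replacing our exponent $(c_k-i)_+$ by $\min\big(1,(c_k-i)_+\big)$.

\begin{prop}\label{sharp}
Let $(i,j)\in\mu$ and $|S|=k$, with $j<k<\mu_1$. If $0\le s<c_k-i$, then $h_1^se_{d_k}(\Sb)\notin I^0_{\mu/ij}$. Consequently, the formula of \cite[Theorem~5.1]{AB} holds if and only if $(i+1,j+1)\notin\mu$.
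\end{prop}

\begin{proof}
The cell $(i+s,k)$ lies in $\mu$. Delete from $\mu$ a corner weakly north-east of this cell, and call the resulting partition $\lambda$. If $h_1^se_{d_k}(\Sb)$ were in $I^0_{\mu/ij}$, then $e_{d_k}(\Sb)$ would be in $I^0_\lambda$ by Lemma~\ref{move}. So would $h_{d_k}(S)$, by \eqref{htoe} and Lemma~\ref{easy}.

Now the first $k$ columns of $\lambda$ have heights $c_0,\ldots,c_{k-1}$. Choose a Garnir polynomial $G$ of $\lambda$ in which each of $C_0,\ldots,C_{k-1}$ contains one variable of $S$. For $q<k$, the factor $V(C_q)$ has degree exactly $c_q-1$ in that variable. For $r=d_k$, the sum \eqref{split} therefore has exactly one non-zero term, the one with $r_q=c_q-1$ for all $q<k$. Hence $h_{d_k}(S)\notin I^0_\lambda$, which proves the first claim.

If $(i+1,j+1)\notin\mu$, then $c_k-i\le1$ for all $k>j$, and the two lists of generators coincide. Otherwise, the first claim with $k=j+1$ and $s=1$ exhibits a generator from \cite{AB} that is not in $I^0_{\mu/ij}$.
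\end{proof}

The step that fails in \cite{AB} is the assertion that $e_{d_k}(\Sb)$ kills $\Delta_{\mu/i+1,j}$ for all $j<k\le\beta$. This is true only when $c_k=i+1$. The basis stated in \cite[Corollary~5.6]{AB} is nevertheless correct, and we conclude by deducing it. For $0\le\zeta\le\ell$, let $\nu(\zeta)$ be the partition $\nu$ attached as above to the hole $(i+\zeta,j)$, and let $\B_{\nu(\zeta)}\subseteq R_n$ represent a basis of $R_n/I^0_{\nu(\zeta)}$.

\begin{cor}
The polynomials $h_1^\zeta P$, for $0\le\zeta\le\ell$ and $P\in\B_{\nu(\zeta)}$, represent a basis of $R_n/I^0_{\mu/ij}$.
\end{cor}

\begin{proof}
Since $h_1\in T_\nu=I^0_\nu$, Lemma~\ref{down} and the inclusions \eqref{first} and \eqref{corner} give $I^0_{\mu/ij}+\langle h_1\rangle=I^0_\nu$. With Lemma~\ref{move}(a), this says that
$$
0\longrightarrow R_n/I^0_{\mu/i+1,j}\xrightarrow{\ h_1\ }R_n/I^0_{\mu/ij}\longrightarrow R_n/I^0_{\nu(0)}\longrightarrow0
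$$
is exact. The claim follows by induction on $\ell$, the left-hand term being zero when $\ell=0$.
\end{proof}

\end{document}
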